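\documentclass[12pt]{amsart}

\title{A converse to Kunz's dimension formula for $F$-finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=2.5cm]{geometry}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
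\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}

\begin{document}

\begin{abstract}
Let $R$ be an $F$-finite local domain, not assumed to be Noetherian, with fraction field $K$ and residue field $k$. We prove that $[K:K^p]\le p^{\dim R}[k:k^p]$, and that equality holds if and only if $R$ is Noetherian. Thus the formula that Kunz established for Noetherian $F$-finite rings characterizes them. More generally, a reduced $F$-finite ring has Noetherian local rings exactly when the $p$-rank of its residue fields drops under every proper specialization.

We also prove that every $F$-finite subring of a finitely generated field is a flat epimorphic image of a finitely generated ring, and hence Noetherian. It follows that a subalgebra of an affine domain over an $F$-finite field is finitely generated if and only if it is $F$-finite.
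\end{abstract}

\maketitle

\section{Introduction}
A ring of prime characteristic $p$ is \emph{$F$-finite} if it is a finite module over its subring of $p$-th powers. Together with the Noetherian property, this condition has strong consequences. A ring with both properties is excellent \cite{Kun76}, is a homomorphic image of a regular ring \cite{Gab04}, and carries a canonical dualizing complex \cite{BBST26}. Blickle and Fink \cite{BF25} showed that every homomorphism between two such rings is a regular map followed by a surjection, in analogy with maps of finite type.

These results leave open how much of the resemblance to finitely generated algebras is due to Frobenius alone. Part of the theory extends to arbitrary $F$-finite rings \cite{Fin25}. On the other hand, every perfect ring is $F$-finite, so some further hypothesis is needed. The purpose of this article is to determine which $F$-finite rings are Noetherian.

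There is a classical necessary condition. Kunz \cite{Kun76} proved that the dimension of a Noetherian $F$-finite local domain can be read off from the degrees of imperfection of two fields, its fraction field and its residue field. Our main result says that this single numerical identity is also sufficient. It is proved as Theorem \ref{main}.

\begin{thm}
\label{introA}
Let $R$ be an $F$-finite local domain with fraction field $K$ and residue field $k$. Then
\[
[K:K^p]\le p^{\dim R}\,[k:k^p],
\]
and equality holds if and only if $R$ is Noetherian.
\end{thm}

Here $\dim R$ is the Krull dimension, which may be infinite. No coherence, separatedness or normality is assumed. For general rings we obtain the following criterion, where $\alpha(\fp)$ denotes the $p$-rank of the residue field at $\fp$; see Theorem \ref{general} and Corollary \ref{global}.

\begin{thm}
\label{introB}
For a reduced $F$-finite ring $R$, the following statements are equivalent:
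\begin{enumerate}
\item All local rings of $R$ are Noetherian.
\item $\alpha(\fp)>\alpha(\fq)$ for all primes $\fp\subsetneq\fq$.
\item For all primes $\fp\subsetneq\fq$, the powers of the maximal ideal of $R_\fq/\fp R_\fq$ are pairwise distinct.
\end{enumerate}
The ring $R$ is Noetherian if and only if these conditions hold and $\spec R$ is a Noetherian space.
\end{thm}

One consequence is that, for reduced $F$-finite rings, the Noetherian property descends along arbitrary integral extensions (Corollary \ref{descent}). Another is that inside a function field the equality in Theorem \ref{introA} is automatic (Corollary \ref{automatic}). In that setting we can describe all $F$-finite rings; see Theorem \ref{birational} and Corollary \ref{fourteen}.

\begin{thm}
\label{introC}
Let $R\subset S$ be domains, where $R$ is Noetherian and $F$-finite and the field extension $\Frac S/\Frac R$ is finitely generated. Then $S$ is $F$-finite if and only if there is a factorization
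\[
R\longrightarrow A\longrightarrow S
\]
through a finitely generated subalgebra $A$ such that $A_{\fq\cap A}=S_\fq$ for every prime $\fq$ of $S$. In this case $S$ is Noetherian. If $S$ is moreover contained in a domain of finite type over $R$, then $S$ is itself of finite type over $R$.
\end{thm}

The closest precedent that we know for these statements concerns valuation rings. Datta and Smith \cite{DS16} proved that a nontrivial $F$-finite valuation ring of a function field over an $F$-finite field is divisorial, and Datta \cite{Dat21} used Kunz's formula to study valuations centered on Noetherian $F$-finite domains. The theorem of Datta and Smith is a special case of Theorem \ref{introC}. For rings that are already known to be Noetherian, criteria for being essentially of finite type were given by Nagata \cite[(37.4)]{Nag62} and by Heinzer, Huneke and Sally \cite{HHS86}. The finite generation of subrings of affine domains was studied by Onoda \cite{Ono84}.

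\subsection*{Notation and Conventions}
Rings are commutative with identity. They are Noetherian only when we say so, and this applies to local rings as well. Except in Lemmas \ref{normalization} and \ref{bounded} and in the final subsection, all rings are $\FF_p$-algebras.

The letter $q$ denotes a power $p^e$. We write $R^q$ for the subring of $q$-th powers in $R$, and $I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of an ideal $I$. The $R$-module $F^e_*R$ is $R$ with scalars restricted along the $e$-th iterate of Frobenius. We use without comment that quotients and localizations of $F$-finite rings are $F$-finite.

The \emph{$p$-rank} $\alpha(K)$ of an $F$-finite field is defined by $[K:K^p]=p^{\alpha(K)}$. For a prime $\fp$ of an $F$-finite ring $R$, we put $\alpha(\fp)=\alpha(\kappa(\fp))$. If $F_*R$ has $N$ generators, then $p^{\alpha(\fp)}\le N$. Hence $\alpha$ is a bounded function on $\spec R$.

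\subsection*{Outline}
In Section 2, we study the completion of an $F$-finite local ring and prove the inequality in Theorem \ref{introA}. We also relate the Noetherian property to the vanishing of certain idempotent ideals.

In Section 3, we treat the case of equality. The main step is Proposition \ref{key}.

In Section 4, we prove Theorem \ref{introB} and give its first applications.

In Section 5, we prove Theorem \ref{introC}, together with an analog for Kähler differentials that holds in every characteristic.

\section{Completions of $F$-finite rings}
Our starting point is the following result of Kunz \cite[Proposition 2.3 and Theorem 2.5]{Kun76}.

\begin{thm}
\label{kunz}
A Noetherian $F$-finite ring $R$ is excellent, and for all primes $\fp\subset\fq$ of $R$ we have
\[
\alpha(\fp)=\alpha(\fq)+\dim R_\fq/\fp R_\fq .
\]
\end{thm}

In this section we show that one inequality in this formula survives without the Noetherian hypothesis. The basic observation is that Frobenius provides finite generation modulo Frobenius powers.

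\begin{lem}
\label{frobpowers}
Let $R$ be an $F$-finite ring and $I$ an ideal such that $R/I$ is Noetherian. Then $R/I^{[q]}$ is Noetherian for all $q$. Moreover, there is a finitely generated ideal $J\subset I$ such that $I=J+I^{[q]}$ for all $q$.
\end{lem}
\begin{proof}
The $q$-th power map induces a finite ring homomorphism $R/I\to R/I^{[q]}$, which proves the first claim. In particular, $I=J+I^{[p]}$ for a finitely generated ideal $J$. Taking Frobenius powers gives $I^{[q]}=J^{[q]}+I^{[pq]}$, and the second claim follows by induction.
\end{proof}

For a local ring $(R,\fm,k)$, we write $\widehat R=\lim_n R/\fm^n$. The map $R\to\widehat R$ need be neither injective nor flat, but for $F$-finite $R$ its target is well behaved.

\begin{lem}
\label{completion}
Let $(R,\fm,k)$ be an $F$-finite local ring.
\begin{enumerate}
\item $\widehat R$ is a complete Noetherian local ring, and $\widehat R/\fm^n\widehat R=R/\fm^n$ for all $n$.
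\item For every ideal $I\subset\fm$, the completion of $R/I$ is $\widehat R/I\widehat R$. If $I$ contains some $\fm^{[q]}$, then $\widehat R/I\widehat R=R/I$.
\item $\widehat R$ is $F$-finite, and it is generated as a ring by $\widehat R^{\,p}$ and the image of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{frobpowers}, there is a finitely generated ideal $J$ with $\fm=J+\fm^2$. The ring $\widehat R$ is complete and separated for the filtration by the kernels $\fn_n$ of the maps $\widehat R\to R/\fm^n$. Its associated graded ring is $\bigoplus_n\fm^n/\fm^{n+1}$, which is generated over $k$ by the classes of the generators of $J$. Successive approximation therefore gives $\fn_n=J^n\widehat R$, and so $\fn_n=\fm^n\widehat R$. By \cite[Corollary 10.25]{AM69}, $\widehat R$ is Noetherian. This proves (1).

The complete Noetherian local ring $\widehat R/I\widehat R$ is the limit of its quotients $R/(I+\fm^n)$. If $I\supset\fm^{[q]}$, then $R/I$ is Noetherian of dimension zero by Lemma \ref{frobpowers}, hence complete. This proves (2).

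By (2), a finite set of generators of $F_*R$ generates $F_*\widehat R/\fm F_*\widehat R=F_*(R/\fm^{[p]})$. It therefore generates the separated $\widehat R$-module $F_*\widehat R$, by \cite[Theorem 8.4]{Mat86}. This proves (3).
\end{proof}

\begin{lem}
\label{lowerbound}
If $(R,\fm,k)$ is an $F$-finite local domain with fraction field $K$, then
\[
\alpha(K)-\alpha(k)\le\dim\widehat R.
\]
\end{lem}
\begin{proof}
The finite $R$-module $F^e_*R$ has rank $q^{\alpha(K)}$. By Nakayama's lemma, it is generated by $q^{\alpha(k)}\length(R/\fm^{[q]})$ elements. If the maximal ideal of $\widehat R$ has $s\ge1$ generators, then $\fm^{sq}\widehat R\subset\fm^{[q]}\widehat R$. Using Lemma \ref{completion}, we get
\[
q^{\alpha(K)-\alpha(k)}\le\length(R/\fm^{[q]})\le\length(\widehat R/\fm^{sq}\widehat R)=O\bigl(q^{\dim\widehat R}\bigr).
\]
Now let $q$ tend to infinity.
\end{proof}

We call two primes $\fp\subsetneq\fq$ \emph{adjacent} if no prime lies strictly between them.

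\begin{prop}
\label{inequality}
If $\fp\subsetneq\fq$ are adjacent primes of an $F$-finite ring, then $\alpha(\fp)\le\alpha(\fq)+1$. Consequently, an $F$-finite local domain $(R,\fm,k)$ with fraction field $K$ satisfies $\alpha(K)-\alpha(k)\le\dim R$.
\end{prop}
\begin{proof}
For the first claim, we may assume that the ring is a one-dimensional local domain $(R,\fm)$, with $\fp=0$ and $\fq=\fm$. Choose $0\ne y\in\fm$. Every element of $\fm$ is nilpotent modulo $y$, so the Noetherian local ring $\widehat R/y\widehat R$ is Artinian. Thus $\dim\widehat R\le1$, and Lemma \ref{lowerbound} applies.

The second claim is trivial if $\dim R$ is infinite. Otherwise, apply the first claim to each step of a chain of primes of maximal length.
\end{proof}

The opposite inequality fails so badly that the $p$-rank can increase under specialization.

\begin{ex}
Let $(V,\fn)$ be the perfection of $\FF_p(u)[t]_{(t)}$, and let $R=\FF_p(u)+\fn\subset V$. Then $R$ is a one-dimensional local domain, and it is $F$-finite because $R=R^p[u]$. Its fraction field is perfect, while its residue field has $p$-rank one.
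\end{ex}

\subsection*{Idempotent ideals}
We next isolate the obstruction that remains when the spectrum of an $F$-finite ring is a Noetherian space.

\begin{lem}
\label{idempotent}
Let $R$ be an $F$-finite ring such that $\spec R$ is a Noetherian space. If $R$ is not Noetherian, then there is an ideal $J$ such that the nilradical $N$ of $R/J$ satisfies $N=N^2\ne0$.
\end{lem}
\begin{proof}
By Cohen's theorem \cite[Theorem 3.4]{Mat86}, some prime of $R$ is not finitely generated. Since the spectrum is Noetherian, we can choose $\fp$ maximal among these primes. Then $R/\fp$ is Noetherian, again by Cohen's theorem. Lemma \ref{frobpowers} gives a finitely generated ideal $J\subset\fp$ with $\fp=J+\fp^2$. The complement of $V(\fp)$ is quasi-compact, so after adding finitely many elements of $\fp$ to $J$ we have $\sqrt J=\fp$. Now $N=\fp/J$ is idempotent, and it is nonzero because $\fp$ is not finitely generated.
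\end{proof}

\begin{prop}
\label{cohen}
Let $R$ be an $F$-finite ring such that $\spec R$ is a Noetherian space. Then $R$ is Noetherian in each of the following cases:
\begin{enumerate}
\item All local rings of $R$ are Noetherian.
\item $R$ is local, its maximal ideal $\fm$ is finitely generated, and $R_\fq$ is Noetherian for all primes $\fq\ne\fm$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $R$ is not Noetherian, and let $N\subset R/J$ be as in Lemma \ref{idempotent}. If $R_\fq$ is Noetherian, then $N_\fq$ is both nilpotent and idempotent, so it vanishes. In case (1) this gives $N=0$, a contradiction.

In case (2), it shows that $N$ is supported at $\fm$. As $\fm$ is finitely generated, each $a\in N$ is annihilated by some power $\fm^n$. Since $N=N^n\subset\fm^n(R/J)$, we get $aN=0$. Therefore $N=N^2=0$, which is again a contradiction.
\end{proof}

\section{The criterion for local rings}
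In this section we prove Theorem \ref{introA}.

The next proposition supplies the finite generation required in Proposition \ref{cohen}(2). The idea is to write $R$ as a module over subrings $R^q[u,y]$ that are free over $R^q$, with a number of generators that does not depend on $q$. The determinant trick and a projection onto $R^q$ then turn nilpotence into nilpotence of bounded order. Monomial bases and projections of this kind are a standard tool for regular rings. Here we apply them to subrings of a ring about which almost nothing is known.

\begin{prop}
\label{key}
Let $(R,\fm,k)$ be an $F$-finite local domain with fraction field $K$. Suppose that $\fm$ is the radical of an ideal $I=(y_1,\dots,y_n)$, where $n\le\alpha(K)-\alpha(k)$. Then $\fm$ is finitely generated.
\end{prop}
\begin{proof}
We may assume that $\fm\ne0$, so that $I\ne0$. Let $a=\alpha(k)$, and choose $u_1,\dots,u_a\in R$ lifting a $p$-basis of $k$.

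\emph{Step 1: We may assume that $u_1,\dots,u_a,y_1,\dots,y_n$ are $p$-independent in $K$.}
Let $L\subsetneq K$ be a subfield and $s\in R$. Then $s+I^2$ is not contained in $L$. Indeed, otherwise $L$ would contain the nonzero ideal $I^2$, and such an ideal generates $K$ as a field. Since $a+n\le\alpha(K)$, fewer than $a+n$ elements generate a proper subfield of $K$ over $K^p$. We can therefore change the $u_i$ and $y_j$ one at a time by elements of $I^2$, so that none of them lies in the field generated over $K^p$ by its predecessors. The new elements are $p$-independent. The residues of the $u_i$ have not changed, and the new $y_j$ still generate $I$, by Nakayama's lemma for the finitely generated ideal $I$.

For each $q$, consider the subring
\[
A_q=R^q[u_1,\dots,u_a,y_1,\dots,y_n]\subset R.
\]
The monomials in the $u_i$ and $y_j$ with all exponents less than $q$ span $A_q$ over $R^q$. By $p$-independence, they are linearly independent over $K^q$, so they form a basis. Let $\pi_q:A_q\to R^q$ be the $R^q$-linear map that takes the coefficient of the monomial $1$. If $w$ is a basis monomial, then $\pi_q(y_jw)$ equals $y_j^q$ when $w=y_j^{q-1}$, and is zero otherwise. Hence the ideal $\fa_q=(y_1,\dots,y_n)A_q$ satisfies
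\begin{equation}
\label{projection}
\pi_q(\fa_q)\subset y_1^qR^q+\dots+y_n^qR^q.
\end{equation}

\emph{Step 2: There is an integer $r$ such that, for every $q$, the $A_q$-module $R$ is generated by $r$ elements.}
Every element of $\fm$ is nilpotent modulo $I$, so $\widehat R/I\widehat R$ is Artinian. Let $r$ be its length. By Lemma \ref{completion}(2), the ring $R/(I+\fm^{[q]})$ is a quotient of $\widehat R/I\widehat R$, and so has length at most $r$.

Since $R$ is finite over $R^q$, it is finite over $A_q$. Thus $A_q$ is local with maximal ideal $\fn=\fm\cap A_q$. Its residue field is generated over $k^q$ by a $p$-basis of $k$, and therefore equals $k$. The ideal $\fn R$ contains $I+\fm^{[q]}$, so $R/\fn R$ has dimension at most $r$ over $A_q/\fn$. The claim follows from Nakayama's lemma.

\emph{Step 3: We have $g^r\in I$ for all $g\in\fm$.}
Choose $q$, depending on $g$, such that $g^q\in I=\fa_qR$. Multiplication by $g^q$ maps the $A_q$-module $R$ into $\fa_qR$. By Step 2 and the determinant trick \cite[Theorem 2.1]{Mat86}, there is an equation
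\[
g^{qr}+c_1g^{q(r-1)}+\dots+c_r=0,\qquad c_i\in\fa_q .
\]
Since $g^q\in A_q$, this shows that $g^{qr}\in\fa_q$. The element $g^{qr}$ lies in $R^q$, so it is fixed by $\pi_q$. By \eqref{projection}, there are $s_j\in R$ with
\[
g^{qr}=y_1^qs_1^q+\dots+y_n^qs_n^q .
\]
As $R$ is reduced, we can take $q$-th roots and obtain $g^r=y_1s_1+\dots+y_ns_n\in I$.

Step 3 shows that $\fm^{[q]}\subset I$ for all $q\ge r$. By Lemma \ref{frobpowers}, it follows that $\fm=J+I$ for a finitely generated ideal $J$.
\end{proof}

The following lemma passes from domains to reduced rings. Note that it does not assume that there are only finitely many minimal primes.

\begin{lem}
\label{components}
Let $R$ be a reduced $F$-finite local ring. If $R/\fp$ is Noetherian for every minimal prime $\fp$, then $R$ is Noetherian.
\end{lem}
\begin{proof}
Let $\fp$ be a minimal prime. The Noetherian local ring $R/\fp$ has the faithfully flat completion $\widehat R/\fp\widehat R$, so some prime $\fP$ of $\widehat R$ contracts to $\fp$. A minimal prime of $\widehat R$ contained in $\fP$ also contracts to $\fp$. Since $\widehat R$ is Noetherian, $R$ has only finitely many minimal primes $\fp_1,\dots,\fp_m$. Hence $R$ is a submodule of the Noetherian $R$-module $\bigoplus_iR/\fp_i$.
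\end{proof}

\begin{prop}
\label{strict}
Let $(R,\fm)$ be a reduced $F$-finite local ring such that $\alpha(\fp)>\alpha(\fq)$ for all primes $\fp\subsetneq\fq$. Then $R$ is Noetherian.
\end{prop}
\begin{proof}
The hypothesis passes to the local rings of $R$ and to its nonzero reduced quotients. We argue by induction on the integer
\[
n(R)=\max_{\fp\in\spec R}\alpha(\fp)-\alpha(\fm).
\]
The hypothesis implies that $\dim R\le n(R)$. In particular, $R$ is a field if $n(R)=0$.

Let $n\ge1$, and assume the result for all smaller values. Since $n(R/\fp)\le n(R)$ for every prime $\fp$, Lemma \ref{components} reduces us to the case where $R$ is a domain with
\[
n=n(R)=\alpha(\Frac R)-\alpha(\fm).
\]
For a prime $\fq\ne\fm$ we have $n(R_\fq)<n$, so $R_\fq$ is Noetherian. For $0\ne y\in\fm$, every prime containing $y$ is nonzero, and hence $n(R/\sqrt{yR})<n$. Therefore $R/\sqrt{yR}$ is a Noetherian local ring of dimension at most $n-1$.

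This has two consequences. First, every proper closed subset of $\spec R$ is a Noetherian space, so $\spec R$ is Noetherian. Second, fix $0\ne y_1\in\fm$. The maximal ideal of $R/\sqrt{y_1R}$ is the radical of an ideal with $n-1$ generators. If $y_2,\dots,y_n\in\fm$ are lifts of these, then $\fm=\sqrt{(y_1,\dots,y_n)}$. By Proposition \ref{key}, $\fm$ is finitely generated. Now $R$ is Noetherian by Proposition \ref{cohen}(2).
\end{proof}

\begin{thm}
\label{main}
Let $(R,\fm,k)$ be an $F$-finite local domain with fraction field $K$. Then
\[
\alpha(K)\le\dim R+\alpha(k),
\]
and equality holds if and only if $R$ is Noetherian.
\end{thm}
\begin{proof}
The inequality is Proposition \ref{inequality}. For Noetherian $R$, equality holds by Theorem \ref{kunz}.

Conversely, assume that $\dim R=\alpha(K)-\alpha(k)$, and call this integer $n$. Given primes $\fp\subsetneq\fq$, refine $0\subset\fp\subsetneq\fq\subset\fm$ to a chain in which consecutive primes are adjacent. This chain has at most $n$ steps. By Proposition \ref{inequality}, $\alpha$ drops by at most one at each step, and its total drop is $n$. So it drops by exactly one at each step. In particular $\alpha(\fp)>\alpha(\fq)$, and $R$ is Noetherian by Proposition \ref{strict}.
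\end{proof}

It is essential that the ring itself is $F$-finite, and not only its residue fields.

\begin{ex}
\label{notFfinite}
The ring $R=\FF_p+t\,\overline{\FF}_p[[t]]$ is a one-dimensional local domain with residue field $\FF_p$ and fraction field $\overline{\FF}_p((t))$. Thus $\alpha(K)=\dim R+\alpha(k)$. However, $\fm/\fm^2\cong\overline{\FF}_p$ has infinite dimension over $\FF_p$, so $R$ is not Noetherian.
\end{ex}

Kunz \cite{Kun69} proved that a Noetherian ring is regular if and only if its Frobenius is flat. For $F$-finite local rings, the Noetherian hypothesis can now be replaced by a condition on the rank.

\begin{cor}
A local ring $(R,\fm,k)$ is Noetherian, regular and $F$-finite if and only if $F_*R$ is a free module of finite rank at least $p^{\dim R}[k:k^p]$.
\end{cor}
\begin{proof}
The condition is necessary by \cite{Kun69} and Theorem \ref{kunz}. Conversely, assume that it holds. Since $F_*R$ is a faithful module, Frobenius is injective and $R$ is reduced. For a minimal prime $\fp$, the ring $R_\fp$ is a field, so the rank of $F_*R$ is $p^{\alpha(\fp)}$. Therefore $\alpha(\fp)\ge\dim R/\fp+\alpha(k)$, and $R/\fp$ is Noetherian by Theorem \ref{main}. By Lemma \ref{components}, $R$ is Noetherian, and it is regular by \cite{Kun69}.
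\end{proof}

\section{The criterion in general}
We now drop the assumption that the ring is local. We also reformulate the criterion without reference to $p$-ranks, which is the form suited to descent.

\begin{thm}
\label{general}
For a reduced $F$-finite ring $R$, the following statements are equivalent:
\begin{enumerate}
\item All local rings of $R$ are Noetherian.
\item $\alpha(\fp)>\alpha(\fq)$ for all primes $\fp\subsetneq\fq$.
\item For all primes $\fp\subsetneq\fq$, the powers of the maximal ideal of $R_\fq/\fp R_\fq$ are pairwise distinct.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{strict} shows that (2) implies (1), and (1) implies (3) by Nakayama's lemma. It remains to deduce (2) from (3).

We first show that the primes of $R$ satisfy the ascending chain condition. Let $\fq$ be the union of a chain $\fq_1\subset\fq_2\subset\cdots$. The $\kappa(\fq)$-vector space $\fq R_\fq/\fq^2R_\fq$ has finite dimension by Lemma \ref{frobpowers}, so it is spanned by the image of some $\fq_i$. Then the maximal ideal of $R_\fq/\fq_iR_\fq$ is idempotent, and (3) forces $\fq_i=\fq$.

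Suppose that (2) fails. Choose $\fp$ maximal among the primes for which there exists $\fq\supsetneq\fp$ with $\alpha(\fq)\ge\alpha(\fp)$, and fix such a prime $\fq$. On the primes strictly containing $\fp$, the bounded function $\alpha$ is strictly decreasing, so chains of such primes have bounded length. Hence there is a prime $\fq_0\subset\fq$ such that $\fp\subsetneq\fq_0$ are adjacent. It satisfies
\begin{equation}
\label{failure}
\alpha(\fq_0)\ge\alpha(\fq)\ge\alpha(\fp).
\end{equation}

Consider the one-dimensional local domain $S=R_{\fq_0}/\fp R_{\fq_0}$. By (3) and Lemma \ref{completion}(1), $\widehat S$ is not Artinian, so it has a nonmaximal prime $\fP$. The maximal ideal of $S$ generates that of $\widehat S$, and hence $\fP$ contracts to zero in $S$. This gives a field extension $\kappa(\fp)\subset\kappa(\fP)$. By Lemma \ref{completion}(3), $\kappa(\fP)$ is generated over $\kappa(\fP)^p$ by $\kappa(\fp)$, and thus by a $p$-basis of $\kappa(\fp)$. Applying Theorem \ref{kunz} to $\widehat S$, we conclude that
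\[
\alpha(\fp)\ge\alpha(\fP)>\alpha(\fq_0).
\]
This contradicts \eqref{failure}.
\end{proof}

\begin{cor}
\label{global}
An $F$-finite ring $R$ is Noetherian if and only if the following three conditions hold:
\begin{enumerate}
\item $\spec R$ is a Noetherian space.
\item $\alpha(\fp)>\alpha(\fq)$ for all primes $\fp\subsetneq\fq$.
\item The nilradical $N$ of $R$ satisfies $N^{[q]}=0$ for some $q$.
\end{enumerate}
\end{cor}
\begin{proof}
The conditions are necessary, the second one by Theorem \ref{kunz}. If (1) and (2) hold, then $R/N$ is Noetherian by Theorem \ref{general} and Proposition \ref{cohen}(1). If (3) holds as well, then $R=R/N^{[q]}$ is Noetherian by Lemma \ref{frobpowers}.
\end{proof}

\begin{ex}
None of the three conditions follows from the other two. For a prime $\ell\ne p$, the domain $\FF_p[t^{\pm1/\ell^\infty}]$ is generated by $t$ over its $p$-th powers. It has dimension one and satisfies (2) and (3), but the ideals $(t^{1/\ell^n}-1)$ form a strictly increasing chain. The perfection of $\FF_p[t]$ satisfies (1) and (3) but not (2). Its quotient by the ideal $(t)$ satisfies (1) and (2) but not (3).
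\end{ex}

The Noetherian property is known to descend along faithfully flat maps and along finite extensions. For $F$-finite rings, a purely topological hypothesis is enough.

\begin{cor}
\label{descent}
Let $R\to S$ be a map from a reduced $F$-finite ring to a Noetherian ring. Suppose that every pair of primes $\fp\subset\fq$ of $R$, possibly equal, is the contraction of a pair of primes $\fP\subset\fQ$ of $S$. Then $R$ is Noetherian. In particular, this holds if $R\subset S$ is an integral extension.
\end{cor}
\begin{proof}
The space $\spec R$ is a continuous image of $\spec S$, hence Noetherian. For $\fp\subsetneq\fq$, the local domain $R_\fq/\fp R_\fq$ is dominated by a Noetherian local domain $S_\fQ/\fP S_\fQ$. By Krull's intersection theorem, the powers of its maximal ideal intersect in zero. These powers are nonzero, so they are pairwise distinct. Now apply Theorem \ref{general} and Proposition \ref{cohen}(1). An integral extension satisfies the hypothesis by lying over and going up.
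\end{proof}

The integral extension $R\subset\overline{\FF}_p[[t]]$ of Example \ref{notFfinite} shows that this fails when $R$ is not $F$-finite.

Finally, the equality in Theorem \ref{main} can be forced by the fraction field alone.

\begin{cor}
\label{automatic}
Let $R\subset S$ be $F$-finite domains with $R$ Noetherian. Suppose that $\Frac S$ is separable algebraic over a finitely generated extension of $\Frac R$. Then all local rings of $S$ are Noetherian.
\end{cor}
\begin{proof}
Recall that adjoining a transcendental element raises the $p$-rank of a field by one. Finite extensions and separable algebraic extensions preserve the $p$-rank, and arbitrary algebraic extensions do not raise it. Thus $\alpha(\Frac S)=\alpha(\Frac R)+t$, where $t$ is the transcendence degree of $\Frac S$ over $\Frac R$.

Let $\fq$ be a prime of $S$, let $\fp=\fq\cap R$, and let $t'=\trdeg_{\kappa(\fp)}\kappa(\fq)$. Then $\alpha(\fq)\le\alpha(\fp)+t'$. The dimension inequality \cite[Theorem 15.5]{Mat86}, which requires only $R$ to be Noetherian, states that $\dim S_\fq+t'\le\dim R_\fp+t$. Combining these with Theorem \ref{kunz} for $R$, we get
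\[
\dim S_\fq+\alpha(\fq)\le\dim R_\fp+\alpha(\fp)+t=\alpha(\Frac S).
\]
Hence $S_\fq$ is Noetherian by Theorem \ref{main}.
\end{proof}

\section{A description via finitely generated subalgebras}
When the field extension in Corollary \ref{automatic} is finitely generated, we can identify the local rings of $S$, and we can do so with a single algebra of finite type.

\begin{defi}
An inclusion of domains $A\subset S$ is a \emph{pointwise isomorphism} if $A_{\fq\cap A}=S_\fq$ for every prime $\fq$ of $S$.
\end{defi}

Such an inclusion is a flat epimorphism. For $s\in S$, consider the ideal of denominators $D_s=\{a\in A : as\in A\}$. If $A\subset S$ is a pointwise isomorphism, then no prime of $S$ contains $D_s$, and so
\begin{equation}
\label{denominators}
D_sS=S\qquad\text{for all } s\in S.
\end{equation}

We begin with a normal base. As in Nagata's form of Zariski's main theorem \cite[(37.4)]{Nag62}, the method is to identify a completion by a dimension count. The count is provided by Lemma \ref{lowerbound}. To deal with the residue field extension, which we do not know to be finite, we use the factorization theorem of Blickle and Fink \cite[Theorem 1.1]{BF25}. It states that a map $A\to B$ of Noetherian $F$-finite rings factors through a surjection $T\to B$, where $T$ is Noetherian and $F$-finite, and the cotangent complex $L_{T/A}$ is a finitely generated projective module placed in degree zero.

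\begin{prop}
\label{normal}
Let $A$ be a normal Noetherian $F$-finite domain with fraction field $K$. Let $(S,\fm,k)$ be a local ring with $A\subset S\subset K$ and $S=S^p[A]$. Then $S=A_\fp$, where $\fp=\fm\cap A$.
\end{prop}
\begin{proof}
The ring $S$ is $F$-finite. By Lemma \ref{completion}, $\widehat S$ is Noetherian and $F$-finite, and it is generated over $\widehat S^{\,p}$ by the image of $A$. In particular, $\Omega_{\widehat S/A}=0$.

Choose a factorization $A\to T\to\widehat S$ as above. After localizing, we may assume that $T$ is local, so that $\Omega_{T/A}$ is free. By the conormal sequence and Nakayama's lemma, there are $f_1,\dots,f_m$ in the kernel of $T\to\widehat S$ whose differentials form a basis of $\Omega_{T/A}$. By transitivity, the map $A[X_1,\dots,X_m]\to T$ sending $X_i$ to $f_i$ has acyclic cotangent complex. It is therefore regular, by André's theorem \cite[Supplément, Théorème 30]{And74}. Setting the $X_i$ equal to zero, we see that
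\[
A\longrightarrow T'=T/(f_1,\dots,f_m)
\]
is regular, with $\Omega_{T'/A}=0$.

The local ring $T'$ is normal by \cite[Theorem 32.2]{Mat86}, hence a domain. Its fraction field is separable over $K$ with vanishing relative differentials, so it has the same $p$-rank as $K$. By Theorem \ref{kunz} and Lemma \ref{lowerbound},
\[
\dim T'=\alpha(K)-\alpha(k)\le\dim\widehat S.
\]
Thus the surjection $T'\to\widehat S$ is an isomorphism, and $A_\fp\to\widehat S$ is faithfully flat.

Now let $s=a/b\in S$ with $a,b\in A$ and $b\neq0$. Then $a\in b\widehat S\cap A_\fp=bA_\fp$, so $s\in A_\fp$.
\end{proof}

The next two lemmas hold in any characteristic. The first removes the normality assumption, and the second upgrades a pointwise isomorphism to finite generation.

\begin{lem}
\label{normalization}
Let $A$ be a Noetherian domain whose normalization $\overline A$ is finite over $A$. Let $S$ be a ring with $A\subset S\subset\Frac A$ and $S\cap\overline A=A$. If $\overline A\subset S[\overline A]$ is a pointwise isomorphism, then so is $A\subset S$.
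\end{lem}
\begin{proof}
Fix a prime $\fq$ of $S$, and put $\fp=\fq\cap A$ and $S'=S[\overline A]$. Write $S$ as the filtered union of its finitely generated $A$-subalgebras $A_i$, and put $\fq_i=\fq\cap A_i$ and $A_i'=A_i[\overline A]$. The algebras $A_i'\otimes_{A_i}\kappa(\fq)$ are quotients of the finite-dimensional algebra $\overline A\otimes_A\kappa(\fq)$, and their colimit is $S'\otimes_S\kappa(\fq)$. They therefore agree with this colimit for all sufficiently large $i$. Fix such an index $i$.

Every prime $\fQ_i$ of $A_i'$ over $\fq_i$ comes from a prime of $A_i'\otimes_{A_i}\kappa(\fq)$, and hence from a prime $\fQ$ of $S'$. By hypothesis, the inclusions
\[
\overline A_{\fQ\cap\overline A}\subset(A_i')_{\fQ_i}\subset S'_\fQ
\]
are equalities. Since $\overline A$ is finite over $A$, it follows that $\kappa(\fQ_i)$ is finite over $\kappa(\fp)$, and that $\fQ_i$ is minimal among the primes of $A_i'$ over $\fp$. By lying over and going up for the finite extension $A_i\subset A_i'$, the prime $\fq_i$ has the same two properties. In other words, $A_i$ is quasi-finite over $A$ at $\fq_i$.

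As $A$ is integrally closed in $A_i$, Zariski's main theorem \cite[Tag 00Q9]{Stacks} gives an element $g\in A\setminus\fp$ with $A_g=(A_i)_g$. Thus $A_i\subset A_\fp$ for all large $i$, and so $S\subset A_\fp$. Since $S_\fq$ dominates $A_\fp$, the two rings are equal.
\end{proof}

\begin{lem}
\label{bounded}
Let $A\subset S\subset B$ be domains, where $A$ is Noetherian and $B$ is of finite type over $A$. If $A\subset S$ is a pointwise isomorphism, then $S$ is of finite type over $A$.
\end{lem}
\begin{proof}
By generic freeness, there is a nonzero $f\in A$ such that $B_f$ is faithfully flat over $A_f$. Hence $S\subset B_f\cap\Frac A=A_f$.

For $s\in S$, the ideal $D_s$ is the annihilator of an element of $A_f/A$. Its minimal primes therefore belong to $\Ass(A_f/A)$, which is contained in the finite set $\Ass(A/fA)$. So only finitely many closed sets occur among the $V(D_s)$. Choose $s_1,\dots,s_m\in S$ realizing all of them, and let $\fd=D_{s_1}\cdots D_{s_m}$. Then every $D_s$ contains a power of $\fd$.

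By \eqref{denominators} we have $\fd S=S$, so $\fd A'=A'$ for some finitely generated $A$-subalgebra $A'\subset S$. If $s\in S$ and $\fd^n\subset D_s$, then $s\in s\,\fd^nA'\subset A'$. Thus $S=A'$.
\end{proof}

Recall that a Noetherian domain is \emph{Japanese} if its integral closure in every finite extension of its fraction field is a finite module. In the following theorem, the implication from (3) to (1) is well known; see \cite{DS18}.

\begin{thm}
\label{birational}
Let $R\subset S$ be domains, where $R$ is Noetherian and $F$-finite and $K=\Frac S$ is finitely generated over $\Frac R$. The following statements are equivalent:
\begin{enumerate}
\item $S$ is $F$-finite.
\item There is a finitely generated $R$-subalgebra $A$ of $S$ such that $A\subset S$ is a pointwise isomorphism.
\item $S$ is Noetherian and Japanese.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Choose a finitely generated $R$-subalgebra $A_0\subset S$ with fraction field $K$ such that $S=S^p[A_0]$. By Theorem \ref{kunz}, $A_0$ is excellent, so its normalization $\overline A$ is finite over it. The same is then true of $A=S\cap\overline A$. The ring $S'=S[\overline A]$ is generated over its $p$-th powers by $\overline A$, and so are its local rings. By Proposition \ref{normal}, $\overline A\subset S'$ is a pointwise isomorphism. Lemma \ref{normalization} now gives (2).

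Assume (2), and let $s\in S$. By \eqref{denominators}, we can write $1=\sum_id_is_i$ with $d_i\in D_s$ and $s_i\in S$. Then
\[
s=\sum_i(sd_i)\,s_i=\sum_i(sd_i^p)\,s_i^p .
\]
The first expression shows that every ideal of $S$ is generated by its intersection with $A$, so $S$ is Noetherian. The second shows that $S=S^p[A]$, so $S$ is $F$-finite. By Theorem \ref{kunz}, $S$ is excellent, which gives (3).

Assume (3). The field $K^{1/p}$ is finite over $K$, and $S^{1/p}$ is contained in the integral closure of $S$ in $K^{1/p}$. Hence $S^{1/p}$ is a finite $S$-module, which is (1).
\end{proof}

Taking $R=\FF_p$, we see that every $F$-finite subring of a finitely generated field is Noetherian and excellent. We also obtain a criterion for finite generation in the setting of Hilbert's fourteenth problem, with no grading and no chain condition assumed.

\begin{cor}
\label{fourteen}
Let $R$ be a Noetherian $F$-finite ring and $B$ a domain of finite type over $R$. An $R$-subalgebra $S\subset B$ is of finite type over $R$ if and only if it is $F$-finite.
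\end{cor}
\begin{proof}
Algebras of finite type over $R$ are $F$-finite. For the converse, replace $R$ by its image in $B$. The field $\Frac S$ is finitely generated over $\Frac R$, being a subextension of $\Frac B$. Now apply Theorem \ref{birational} and Lemma \ref{bounded}.
\end{proof}

\subsection*{Finitely generated differentials}
An $F$-finite ring has a finitely generated module of absolute Kähler differentials, and Fogarty \cite{Fog80} used this condition to study invariants of finite groups acting on Noetherian rings. Over a perfect field, it can replace $F$-finiteness in the last two results, and the field may then have characteristic zero. In the proof, modules of principal parts play the role that the modules $F^e_*S$ played in Lemma \ref{lowerbound}.

\begin{prop}
\label{normaldiff}
Let $A$ be a normal domain of finite type over a perfect field $k$ of arbitrary characteristic, with fraction field $K$. Let $(S,\fm,\kappa)$ be a local ring with $A\subset S\subset K$ and $\Omega_{S/A}=0$. Then $S=A_\fp$, where $\fp=\fm\cap A$.
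\end{prop}
\begin{proof}
We may assume that $d=\trdeg_kK$ is positive. Let $I$ be the kernel of the multiplication map $S\otimes_kS\to S$, and regard $P_n=(S\otimes_kS)/I^{n+1}$ as an $S$-module through the second factor. The module $I/I^2=\Omega_{S/k}$ is generated by the differentials of finitely many elements of $A$. It follows that $P_n$ is a finite $S$-module and that $A\otimes_kS\to P_n$ is surjective. Principal parts commute with localization, and $\spec A$ is generically smooth over $k$, so $P_n$ has rank $\binom{n+d}{d}$.

Let $\fn$ and $\fn'$ be the kernels of $A\otimes_k\kappa\to\kappa$ and $S\otimes_k\kappa\to\kappa$. Then
\[
E_n=P_n\otimes_S\kappa=(S\otimes_k\kappa)/(\fn')^{n+1}
\]
is a quotient of $(A\otimes_k\kappa)/\fn^{n+1}$. By Nakayama's lemma, $\dim_\kappa E_n\ge\binom{n+d}{d}$.

Let $T$ be the $\fn$-adic completion of $A\otimes_k\kappa$. Since $k$ is perfect, $A\otimes_k\kappa$ is normal and of pure dimension $d$. Hence $T$ is a normal local domain of dimension $d$, and it is faithfully flat over $A_\fp$. Passing to the limit gives a surjection $T\to\lim_nE_n$, as all terms are finite-dimensional. By the lower bound for $\dim_\kappa E_n$, its target has Krull dimension at least $d$, so it is an isomorphism. We thus obtain a map of $A$-algebras $S\to T$. If $a/b\in S$ with $a,b\in A$ and $b\ne0$, then $a\in bT\cap A_\fp=bA_\fp$, and so $a/b\in A_\fp$.
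\end{proof}

\begin{thm}
Let $k$ be a perfect field of arbitrary characteristic, and let $S\supset k$ be a domain whose fraction field is finitely generated over $k$. Then $\Omega_{S/k}$ is a finite $S$-module if and only if $A\subset S$ is a pointwise isomorphism for some finitely generated $k$-subalgebra $A$. In this case $S$ is Noetherian.

In particular, a $k$-subalgebra $S$ of an affine domain over $k$ is finitely generated if and only if $\Omega_{S/k}$ is a finite $S$-module.
\end{thm}
\begin{proof}
If $A\subset S$ is a pointwise isomorphism, then $\Omega_{S/A}=0$, so $\Omega_{S/k}$ is a quotient of $\Omega_{A/k}\otimes_AS$. Moreover, every ideal of $S$ is extended from $A$ by \eqref{denominators}, so $S$ is Noetherian.

Conversely, suppose that $\Omega_{S/k}$ is finite. Choose a finitely generated subalgebra $A_0\subset S$ with $\Frac A_0=\Frac S$ and $\Omega_{S/A_0}=0$. Let $\overline A$ be its normalization, and put $A=S\cap\overline A$. The ring $S'=S[\overline A]$ is a quotient of $S\otimes_{A_0}\overline A$, so $\Omega_{S'/\overline A}=0$. By Proposition \ref{normaldiff}, $\overline A\subset S'$ is a pointwise isomorphism, and by Lemma \ref{normalization}, so is $A\subset S$. The last assertion follows from Lemma \ref{bounded}.
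\end{proof}

\end{document}
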